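# Decoherence and central limit theorem in the $\phi^4$ vacuum at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The long wavelength modes of a closed field theory form an open system whose environment consists of the remaining modes. We study this system in the vacuum of the lattice $\phi^4$ model with positive bare mass squared, at arbitrary coupling, without truncation and uniformly in the volume. Interference between macroscopically different fields is proved to be exponentially small in the number $N_{unr}$ of lattice sites per resolved mode, and the exponent is found for small field differences. The reduced density matrix is Gaussian up to a relative entropy $O(N_{unr}^{-1}\ln N_{unr})$ per mode, which determines the momentum space entanglement entropy. The real time generating functional becomes Gaussian as well. On the scale of the quantum fluctuations the decoherence stays finite, and it is of second order in a weak coupling.

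## I. Introduction

A coarse grained field can behave classically only if it has a sharp value and if its different values do not interfere. Both properties should be controlled by the number $N_{unr}$ of microscopic variables hidden in one resolved variable. The first is a matter of the central limit theorem. The second requires the environment states attached to different field values to be nearly orthogonal. This is not obvious in a gapped vacuum, where the only environment is the short distance part of the field itself.

Nagy and Polonyi [1] argued that the $\phi^4$ model has both properties. They integrated numerically a truncated renormalization group equation in the Closed Time Path (CTP) formalism. Their trajectories for nearly closed bare theories diverge at a finite scale. Strong decoherence is inferred from this growth, while central limit scaling is seen on other trajectories, which start with stronger open parameters. The infrared (IR) state of the closed theory is thus left undetermined.

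Several other lines of work bear on the problem. Decoherence by short wavelength modes [2] and entanglement between momentum scales [3] have been calculated perturbatively. The entropy of the Gaussian state built from the two-point function has been proposed as a measure of decoherence [4]. Closest to our entropy result, Flynn et al. [5] showed, to all orders of perturbation theory, that the Gaussian formula gives the Rényi entropies of thin momentum shells of fermions. Central limit theorems for lattice systems concern characteristic functions of fluctuation operators [6] or the distribution of one observable [7]. Rates in relative entropy are known for independent copies of a fixed number of modes [8]. Our goal is a nonperturbative treatment of a correlated state in which the number of resolved modes grows with the volume.

Section II defines the model and the reduced density matrix. Section III contains the main estimate, a bound on the third derivative of the logarithm of the vacuum wave functional that is uniform in the field and in the volume.

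The results are in Section IV. Theorem 1 shows that a decoherence coefficient $D$, given by the exact two-point functions, is positive and finite at every nonzero coupling. Theorem 2 shows that environment states belonging to block fields which differ by a small $\Delta$ have overlap $\exp(-\frac12\bar D\Delta^2N_{unr})$, with a controlled relative error in the exponent. Theorem 3 is the central limit theorem for the whole reduced density matrix, and Theorem 4 is its real time counterpart.

## II. Cutoffs and the reduced density matrix

### A. Bare theory

The bare cutoff is a periodic lattice of unit spacing with $N=L^d$ sites, $L\ge3$, in place of the momentum sphere of [1]. The Hamiltonian is

$$
H=-\tfrac12\nabla^2+V,\qquad V=\tfrac12\phi\cdot\omega^2\phi+\frac u{4!}\sum_a\phi_a^4,\qquad \omega_p^2=m^2+4\sum_{i=1}^d\sin^2\frac{p_i}2, \tag{1}
$$

where $\nabla$ acts on $\phi\in\mathbb R^N$. The parameters $m>0$, $u>0$ and $d\ge1$ are arbitrary. The letters $C$ and $c$ denote positive constants depending only on them.

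We write the normalized ground state as $\psi=e^{-W}$. The average with weight $\psi^2$ is $E$, and $\|F\|^2=E|F|^2$. The Euclidean and maximum norms of a vector are $|f|$ and $|f|_\infty$. The Hilbert–Schmidt norm of a matrix is $|\cdot|_{HS}$.

### B. Gliding cutoff

The resolved momenta form a set $K=-K$ with $n\ge1$ elements, for instance the sphere $|p|<k$. Let $P$ project onto these modes, and set

$$
Q=1-P,\qquad x=P\phi,\qquad y=Q\phi,\qquad \delta=\frac nN=\frac1{N_{unr}}.
$$

We use a real orthonormal Fourier basis $e_p$. Since $P_{aa}=\delta$,

$$
|e_p|_\infty^2\le 2/N,\qquad |f|_\infty\le\delta^{1/2}|f|\quad\text{if }f=Pf. \tag{2}
$$

Conditional averages at fixed $x$ or fixed $y$ are written $E_x$ and $E_y$. The reduced density matrix and the overlap of the normalized relative states of the environment are

$$
\rho(x,x')=\int dy\,\psi(x+y)\psi(x'+y),\qquad 
\mathcal O(x,x')=\frac{\rho(x,x')}{\sqrt{\rho(x,x)\rho(x',x')}}. \tag{3}
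$$

Decoherence means $\mathcal O<1$, as in [1].

The exact covariances of the field and of its canonical momentum are $X_{ab}=E\phi_a\phi_b$ and $Y_{ab}=E\,\partial_aW\partial_bW$. They are diagonal in the basis $e_p$, with eigenvalues $X_p$ and $Y_p$. We define

$$
D_p=Y_p-\frac1{4X_p},\qquad \nu_p^2=X_pY_p=\frac14+X_pD_p. \tag{4}
$$

## III. Vacuum wave functional

### A. Known properties

Let $A$ and $T$ be the tensors of second and third derivatives of $W$. At fixed $N$ all derivatives of $W$ grow at most polynomially. This follows from the Harnack inequality and interior elliptic estimates on balls of radius $(1+|\phi|)^{-2}$. It justifies the partial integrations and the uses of Itô's formula below.

We need two standard inequalities,

$$
A\ge\omega\ge m,\qquad A_{ab}\le0\quad(a\ne b). \tag{5}
$$

Both follow from the Trotter formula. The first says that $\psi$ divided by the free ground state is log-concave [9]. The second says that $\psi$ is log-supermodular, a property preserved by products and by integration over some of the variables [10].

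The first inequality implies [9,11]

$$
\operatorname{Var}F\le E\,\nabla F\cdot(2\omega)^{-1}\nabla F\le\frac{E|\nabla F|^2}{2m},\qquad \ln Ee^{F}\le EF+\frac{\sup|\nabla F|^2}{4m}. \tag{6}
$$

The Poincaré inequality with constant $1/2m$ also holds for $E_y$, with the gradient taken in $x$.

In the ground state representation, $H$ minus its lowest eigenvalue becomes $\mathcal L=-\frac12\nabla^2+\nabla W\cdot\nabla$. One has $E[F\mathcal LG]=\frac12E\,\nabla F\cdot\nabla G$, so $\mathcal L\ge m$ on functions of zero mean. Differentiation of the Schrödinger equation gives

$$
\mathcal L\phi=\nabla W,\qquad \mathcal L^2\phi=\nabla V,\qquad \mathcal LA+A^2=\operatorname{Hess}V. \tag{7}
$$

The relation $\nabla\mathcal L=(\mathcal L+A)\nabla$ gives the Bochner identity

$$
\|\mathcal LF\|^2=\tfrac14E|\operatorname{Hess}F|_{HS}^2+\tfrac12E\,\nabla F\cdot A\nabla F. \tag{8}
$$

Put $\chi=E\phi_a^2$. By (6) it is at most its free value $\chi_0=N^{-1}\sum_p(2\omega_p)^{-1}$. Partial integration and (7) give

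$$
EA=2Y,\qquad EA^2=\Omega^2:=\omega^2+\tfrac u2\chi .
$$

Together with (5), (6) and the uncertainty relation, this yields

$$
m\le2Y_p\le\Omega_p\le C,\qquad \frac1{4Y_p}\le X_p\le\frac1{2m}. \tag{9}
$$

### B. Maximum principle

The use of the maximum principle for estimates independent of the dimension goes back to Sjöstrand and Helffer [12]. We use its probabilistic form.

The operator $-\mathcal L$ generates the diffusion $d\phi_t=-\nabla W\,dt+dB_t$, whose average at $\phi_0=\phi$ is denoted by $\mathbb E$. The law of $\phi_t$ obeys the Poincaré inequality with constant $1/2m$ [11]. The Jacobian $J_{t,s}=\partial\phi_t/\partial\phi_s$ solves $\partial_tJ=-A(\phi_t)J$. By (5) it has nonnegative entries and operator norm at most $e^{-m(t-s)}$.

Write $J_t=J_{t,0}$. For a vector function $F$ of polynomial growth and $\lambda\ge0$, Itô's formula gives

$$
F(\phi)=\int_0^\infty dt\,e^{-\lambda t}\,\mathbb E\big[J_t^{T}\,\big((\mathcal L+A+\lambda)F\big)(\phi_t)\big]. \tag{10}
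$$

Hence $(\mathcal L+A+\lambda)F\ge0$ implies $F\ge0$, componentwise. The same holds for scalar functions when $A+\lambda$ is replaced by a function with a positive lower bound.

The row sums $r_a=\sum_bA_{ab}$ satisfy $[(\mathcal L+A+m)(r-m)]_a=u\phi_a^2/2$ by (7). Therefore $r_a\ge m$. It follows that $A\le2\operatorname{diag}A$ and that all row and column sums of $J_{t,s}$ are at most $e^{-m(t-s)}$.

The off-diagonal sums $o_a=A_{aa}-r_a\ge0$ satisfy

$$
\mathcal Lo_a+A_{aa}o_a+\sum_{b\ne a}\big(A_{ab}^2+|A_{ab}|r_b\big)=2d .
$$

Thus $(\mathcal L+o_a+\sqrt{2d})(\sqrt{2d}-o_a)\ge0$. The maximum principle and the diagonal part of (7) now give

$$
o_a\le\sqrt{2d},\qquad \mathcal LA_{aa}+A_{aa}^2\ge\tfrac u2\phi_a^2. \tag{11}
$$

### C. Third derivative

The third derivative of $V$ is unbounded, but that of $W$ is bounded.

**Lemma 1.** *For all $\phi$ and $a$ one has $\sum_{b,b'}|T_{abb'}|\le C$. Consequently*

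$$
|T(f,g,h)|\le C|f|_\infty|g||h|. \tag{12}
$$

*Proof.* The first three steps establish $|\phi_a|\le Cr_a$.

(i) Let $w(t)=\mathbb E\phi_t$. The central moments of $\phi_{t,a}$ up to fourth order are bounded by the Poincaré inequality. Hence $\ddot w=\mathbb E\nabla V$ takes the form

$$
\ddot w_a=\sum_{b\sim a}(w_a-w_b)+\lambda_aw_a+\tfrac u6w_a^3+h_a,\qquad m^2\le\lambda_a(t)\le C,\quad|h_a(t)|\le C_0,
$$

where the sum runs over neighbors. Moreover $w(t)\to0$ as $t\to\infty$.

Take the Keller–Osserman type barrier $\beta(t)=\sqrt{12/u}\,/t+\beta_0$, with $u\beta_0^3/6>C_0$. At a positive maximum of $w_a(t)-\beta(t)$ over $a$ and $t$ we would have $\ddot w_a\ge u\beta^3/6-C_0>\ddot\beta$, which is impossible. The same argument applies to $-w$. Thus $|w_a|\le\beta$ for every initial field.

(ii) Suppose $\phi_a=R$ exceeds a sufficiently large constant. By (i), for $0<t\le1$,

$$
\ddot w_a=(2d+\lambda_a+\tfrac u6w_a^2)w_a+\tilde h,\qquad|\tilde h|\le C_1/t .
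$$

The function $\ell=C_1t\ln(1/t)$ lies in $[0,C_1]$ and has $\ddot\ell=-C_1/t$. So $w_a-\ell$ is strictly convex wherever $w_a>0$. It therefore cannot exceed $\max(R,\beta(1))=R$, and $w_a\le2R$.

This in turn makes $w_a+\ell-C_2R^3t^2$ concave for a suitable $C_2$. That function equals $R$ at $t=0$ and is at least $-CR$ at $t=1/R$, by (i). Hence $w_a\ge R-CR^2t-C_1$ for $t\le1/R$. In particular

$$
w_a(t)\ge R/2\qquad\text{for }t\le t_0=c/R.
$$

(iii) Let $Z_t=\exp[-\int_0^tA_{aa}(\phi_s)ds]$ and $z=\mathbb EZ_t$. Then $z(0)=1$, $\dot z(0)=-A_{aa}(\phi)$ and $\dot z\le0$. By (11), $\ddot z\ge\frac u2\mathbb E[Z_t\phi_{t,a}^2]\ge0$.

Either $A_{aa}(\phi)\ge1/2t_0$, or convexity gives $z\ge\frac12$ on $[0,t_0]$. In the second case we use $\phi_{t,a}^2\ge\frac12w_a^2-(\phi_{t,a}-w_a)^2$ and $Z_t\le1$ to find

$$
A_{aa}(\phi)\ge\int_0^{t_0}\ddot z\,dt\ge\frac{ut_0}2\Big(\frac{R^2}{16}-\frac1{2m}\Big).
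$$

In both cases $A_{aa}\ge cR$. Negative $\phi_a$ is covered by symmetry. Since $r_a\ge\max(m,A_{aa}-\sqrt{2d})$, we obtain $|\phi_a|\le Cr_a$ everywhere.

(iv) Differentiating (7) shows that $\mathcal LT$, plus the action of $A$ on each of the three indices of $T$, equals $u\phi_a\delta_{ab}\delta_{ab'}$. The tensor version of (10) reads

$$
T_{abb'}=u\int_0^\infty dt\,\mathbb E\sum_l\phi_{t,l}\,(J_t)_{la}(J_t)_{lb}(J_t)_{lb'} .
$$

The row sums of $J_t$ are at most one, so

$$
\sum_{b,b'}|T_{abb'}|\le C\,\mathbb E\int_0^\infty dt\sum_lr_l(\phi_t)(J_t)_{la}.
$$

The integrand is $-\partial_t\sum_l(J_t)_{la}$, and the integral equals one. Finally, the symmetric matrix $T(f,\cdot,\cdot)$ has absolute row sums at most $C|f|_\infty$, which proves (12). ∎

### D. Self averaging

The derivatives of $F_t=e^{-t\mathcal L}(g\cdot\phi)=\mathbb E\,g\cdot\phi_t$ are

$$
\nabla F_t=\mathbb EJ_t^Tg,\qquad f\cdot(\operatorname{Hess}F_t)h=-\mathbb E\int_0^tds\,T(J_{t,s}^Tg,J_sf,J_sh),
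$$

with $T$ evaluated at $\phi_s$. The map $g\mapsto\nabla F_t$ contracts both vector norms by $e^{-mt}$. By (12) and the symmetry of $T$,

$$
|f\cdot(\operatorname{Hess}F_t)h|\le Ce^{-mt}\min\big(|g|_\infty|f|,\,|g||f|_\infty\big)|h|. \tag{13}
$$

Define the field dependent matrices $M$ and $M'_g$ by

$$
Mg=\nabla\mathcal L^{-1}(g\cdot\phi),\qquad M_g'=\operatorname{Hess}\mathcal L^{-1}(g\cdot\phi).
$$

Integration over $t$ shows that $M$ is bounded by $1/m$ in both norms, and that $M'_g$ obeys (13) without the exponential. Partial integration gives

$$
E[(g\cdot\phi)F]=\tfrac12E[Mg\cdot\nabla F]. \tag{14}
$$

The choices $F=\phi_a$ and $F=\partial_aW$ yield $EM=2X$ and $E[AM]=1$.

**Lemma 2.** *Each of $E|P(A-2Y)g|^2$, $E|P(M-2X)g|^2$ and $|PM'_g|_{HS}^2$ is at most $C\delta|g|^2$. Each of $E|P(AM-1)e_q|^2$ and $E|(A-E_yA)e_q|^2$ is at most $C\delta$.*

*Proof.* By (2), (12) and (13), the gradients of $e_p\cdot Ag$ and $e_p\cdot Mg$ have length at most $CN^{-1/2}|g|$. The second gradient is $M'_ge_p$. The Poincaré inequality and summation over $p\in K$ prove the first three bounds.

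The gradient of $e_p\cdot AMe_q$ is $T(e_p,Me_q,\cdot)+M'_{e_q}Ae_p$. Its length is at most $CN^{-1/2}(1+|Ae_p|)$, and $E|Ae_p|^2=\Omega_p^2$. This proves the fourth bound. The last follows from the Poincaré inequality for $E_y$ and $\sum_{p\in K}|T(e_p,e_q,\cdot)|^2\le C\delta$. ∎

We say that a function has *size* $\kappa$ if it can be written as $F=\int e^{-t\mathcal L}\phi\cdot g(dt)$. Here $g$ is a measure on $[0,\infty)$ with values in the complexified range of $P$ and total variation at most $\kappa$.

For such a function put $\sigma_F=\frac12\nabla F\cdot\nabla\mathcal L^{-1}F$. If $h$ is a polynomial or an exponential, partial integration gives

$$
E[Fh(F)]=E[\sigma_Fh'(F)],\qquad E\sigma_F=EF^2. \tag{15}
$$

Bounding the fluctuation of $\sigma_F$ by a Poincaré inequality is an idea of Chatterjee [13].

**Lemma 3.** *If $F$ has size $\kappa$, the gradients of $\sigma_F$ and $\nabla F\cdot\nabla F$ are bounded by $C\kappa^2\delta^{1/2}$. If moreover $F$ is real and $\kappa\delta^{1/2}\le c$, then*

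$$
\big|\ln Ee^F-\tfrac12EF^2\big|\le C\kappa^3\delta^{1/2}. \tag{16}
$$

*Proof.* By (2) and (13), both $F$ and $\mathcal L^{-1}F$ have gradients bounded by $C\kappa$ and Hessians bounded by $C\kappa\delta^{1/2}$. This gives the first claim.

Let $E^\lambda$ be the average with weight proportional to $e^{\lambda F}\psi^2$, for $0\le\lambda\le1$. Since $\operatorname{Hess}(2W-\lambda F)\ge m$, it obeys a Poincaré inequality with constant $1/m$. Hence

$$
|\partial_\lambda E^\lambda\sigma_F|=|\operatorname{Cov}^\lambda(\sigma_F,F)|\le C\kappa^3\delta^{1/2}.
$$

By (15), $\partial_\lambda\ln Ee^{\lambda F}=\lambda E^\lambda\sigma_F$. Integration proves (16). ∎

## IV. Decoherence, fluctuations

### A. Strength of the decoherence

The coefficient $D_p$ vanishes in the free theory. Any interaction makes it positive, uniformly in the momentum and the volume.

**Theorem 1.** *For every $u_0$ there is $c_1=c_1(m,d,u_0)>0$ such that, for $0<u\le u_0$ and all $p$ and $L$,*

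$$
c_1u^2\le D_p\le\frac{u^2\chi_0^2}{8m^3}. \tag{17}
$$

*Proof.* Lemma 1 is not used here, and all constants are uniform for $u\le u_0$. Let

$$
x_p=e_p\cdot\phi,\qquad G=\sum_a(e_p)_a(\phi_a^3-3\chi\phi_a),\qquad v=\operatorname{Var}\phi_a^2 .
$$

Equation (7) and partial integration give

$$
(\mathcal L^2-\Omega_p^2)x_p=\tfrac u6G,\qquad E[G\mathcal LG]=\tfrac92v,\qquad E[x_p\mathcal LG]=0. \tag{18}
$$

The expression $\|(\mathcal L-\lambda)x_p\|^2=Y_p-\lambda+\lambda^2X_p$ has its minimum $D_p$ at $\lambda_*=1/2X_p$. The choice $\lambda=\Omega_p$ therefore gives

$$
D_p\le\frac{u^2}{36}\|(\mathcal L+\Omega_p)^{-1}G\|^2\le\frac{u^2}{36}\,\frac{E[G\mathcal LG]}{4m^3}=\frac{u^2v}{32m^3}.
$$

By (6), $v\le4\chi_0^2$. This proves the upper bound.

For the lower bound we first show that $v\ge c$. Partial integration gives

$$
\chi=E[(\phi_a^2-\chi)\phi_a\partial_aW],\qquad E(\phi_a\partial_aW)^2=\tfrac12+\tfrac12E[\phi_a^2A_{aa}].
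$$

The last average is bounded, because $EA_{aa}^2\le(\Omega^2)_{aa}$ and (6) bounds every moment of $\phi_a$. The Schwarz inequality yields $v\ge c\chi^2$, and $\chi\ge c$ by (9).

Next, (8) and $A\le2\operatorname{diag}A$ give

$$
\|\mathcal LG\|^2\le9\chi+9E[A_{aa}(\phi_a^2-\chi)^2]\le C.
$$

Let $F$ be the part of $G$ orthogonal to $x_p$. The last bound, the gap of $\mathcal L$ and (9) imply $\|(\mathcal L+\lambda_*)F\|\le C$. Also $\|F\|\ge c$, because $E[F\mathcal LG]=9v/2$. Finally (18) gives

$$
\tfrac u6\|F\|^2=E[F(\mathcal L^2-\lambda_*^2)x_p]\le\|(\mathcal L+\lambda_*)F\|\,D_p^{1/2},
$$

which is the lower bound. ∎

### B. Macroscopically different fields

A field difference of fixed amplitude over a block has $|f|^2\propto N_{unr}$. It lies far outside the range of a central limit theorem and needs a separate estimate.

**Theorem 2.** *There is $\Delta_0=\Delta_0(m,u,d)>0$ with the following property. Let $f=Pf$ and $\Delta=\delta^{1/2}|f|\le\Delta_0$, and put $\eta=(\Delta+\delta^{1/2})|f|^2$. Then*

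$$
E\,\Big|\ln\mathcal O\big(x+\tfrac f2,x-\tfrac f2\big)+\tfrac12f\cdot Df\Big|\le C(\eta+\sqrt\eta). \tag{19}
$$

*Proof.* Let $U(x)=-\ln\rho(x,x)$ and $\Phi=W(\phi+\frac f2)+W(\phi-\frac f2)-2W(\phi)$. Define

$$
Z=-\ln E_xe^{-\Phi}-\tfrac12f\cdot Yf,\qquad Z_h=U(x+h)-U(x)-x\cdot X^{-1}h-\tfrac12h\cdot X^{-1}h .
$$

By (3) and (4),

$$
-\ln\mathcal O-\tfrac12f\cdot Df=Z-\tfrac12(Z_{f/2}+Z_{-f/2}).
$$

It is enough to show that each of the three variables, call it $\zeta$, satisfies

$$
E\zeta\le\epsilon,\qquad Ee^{-\zeta}\le e^{\epsilon},\qquad\epsilon=C\eta. \tag{20}
$$

Indeed, apply $e^{-t}-1+t\ge\frac12\min(t,0)^2$ to $t=\zeta+\epsilon$. The negative part of $\zeta+\epsilon$ then has second moment at most $4\epsilon$, so $E|\zeta|\le3\epsilon+4\sqrt\epsilon$.

(i) *Bounds for $Z$.* Write $\Phi=\frac14\int_{-1}^1ds\,(1-|s|)\,f\cdot A(\phi+\frac s2f)f$. By (2) and (12),

$$
|E\Phi-\tfrac12f\cdot Yf|\le C\Delta|f|^2,\qquad|\nabla\Phi|\le C\Delta|f| .
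$$

Jensen's inequality gives the first part of (20), and (6) gives the second.

(ii) *Exponential moment of $Z_h$, for $h=\pm f/2$.* A shift of $x$ gives

$$
Ee^{-Z_h}=e^{-h\cdot X^{-1}h/2}\,Ee^{x\cdot X^{-1}h}.
$$

By (16) this is at most $\exp(C\Delta|f|^2)$.

(iii) *Mean of $Z_h$.* We move the environment along with the system, in the spirit of the variational formula for marginals of Ball, Barthe and Naor [14]. Set

$$
g=\tfrac12X^{-1}h,\qquad\theta=-P(M-2X)g,\qquad v=h+QMg=Mg+\theta .
$$

Then $|v|\le C|f|$. Also $|v|_\infty\le C\Delta$, by the maximum norm bound on $M$ and by (2) applied to $g$ and $\theta$.

The operator norm of $M_g'$ is at most $C\Delta$, which is below $\frac12$ for small $\Delta_0$. Thus $y\mapsto y+QMg$ is a diffeomorphism at fixed $x$. We make this change of variables in $\rho(x+h,x+h)$ and use Jensen's inequality:

$$
U(x+h)-U(x)\le E_x\big[2W(\phi+v)-2W(\phi)-\ln\det(1+QM_g'Q)\big].
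$$

Expand to second order and average over $x$. The linear terms cancel, since $2E[v\cdot\nabla W]=E\operatorname{div}v=E\operatorname{tr}QM'_g$. With (12) for the remainder,

$$
E[U(x+h)-U(x)]\le E\big[v\cdot Av+(\tfrac12+C\Delta)|M'_g|_{HS}^2\big]+C\Delta|f|^2. \tag{21}
$$

The identity (8), applied to $\mathcal L^{-1}(g\cdot\phi)$, reads

$$
E\big[Mg\cdot AMg+\tfrac12|M'_g|_{HS}^2\big]=2g\cdot Xg=\tfrac12h\cdot X^{-1}h. \tag{22}
$$

It remains to estimate the terms containing $\theta$. Lemma 1 gives $|\nabla A_{aa}|\le C$, and the decay of $J_t$ then gives $|\nabla\mathcal L^{-1}(A_{aa}-EA_{aa})|\le C$. By partial integration, $|\operatorname{Cov}(A_{aa},\theta_a^2)|\le CE[|\theta_a||\nabla\theta_a|]$. Lemma 2 now yields

$$
E\,\theta\cdot A\theta\le2\sum_aE[A_{aa}\theta_a^2]\le CE|\theta|^2+C\big(E|\theta|^2\;E|PM_g'|_{HS}^2\big)^{1/2}\le C\delta|f|^2 .
$$

The Schwarz inequality for the form $A$, together with (22), gives $|E\,\theta\cdot AMg|\le C\delta^{1/2}|f|^2$. Inserting these bounds in (21) proves $EZ_h\le C\eta$. ∎

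Consider in particular $f_b=\Delta P_{ba}/\delta$. This changes the resolved field by $\Delta$ at the site $a$, and $|f|^2=\Delta^2N_{unr}$. Let a bar denote the average over $p\in K$. For $N_{unr}^{-1/2}\le\Delta\le\Delta_0$, Theorems 1 and 2 give

$$
-\ln\mathcal O=\tfrac12\bar D\,\Delta^2N_{unr}\,\big[1+O\big(\Delta+N_{unr}^{-1/4}\big)\big], \tag{23}
$$

where the error is measured in the mean over $x$. For the fluctuations, the standard bound (6) gives

$$
Ex_a^2=\frac{\bar X}{N_{unr}},\qquad\operatorname{Prob}(|x_a|\ge\Delta)\le2e^{-m\Delta^2N_{unr}}. \tag{24}
$$

At any fixed, sufficiently small field resolution $\Delta$, both conditions of the classical limit are therefore reached exponentially fast in $N_{unr}$.

The coherence length in field space, $(\bar DN_{unr})^{-1/2}$, shrinks at the same rate as the fluctuations. For one mode the squared ratio of the fluctuation to the coherence length is

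$$
X_pD_p=\nu_p^2-\frac14\le\frac{u^2\chi_0^2}{16m^4}. \tag{25}
$$

It does not grow as the cutoff is lowered.

### C. Central limit theorem for the density matrix

Let $\rho_G$ be the centered Gaussian state with the same second moments as $\rho$. Since $\psi$ is real, $\rho_G$ is a product of one-mode states with variances $X_p$ and $Y_p$. Their entropies are

$$
s(\nu_p)=(\nu_p+\tfrac12)\ln(\nu_p+\tfrac12)-(\nu_p-\tfrac12)\ln(\nu_p-\tfrac12).
$$

We write $S(\cdot)$ for the von Neumann entropy and $S(\cdot\|\cdot)$ for the relative entropy.

**Theorem 3.** *For every $L$ and $K$,*

$$
0\le S(\rho\|\rho_G)=\sum_{p\in K}s(\nu_p)-S(\rho)\le Cn\,\delta\ln\frac2\delta. \tag{26}
$$

*Proof.* The state $\rho$ is the mixture over $y$ of the normalized wave functions $\psi_y(x)\propto\psi(x+y)$. We show that these are nearly coherent states and that their centers $\mu(y)=E_yx$ are nearly Gaussian.

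(i) *Conditional states.* Let $G=x-(2Y)^{-1}P\nabla W$. Then $E_yG=\mu$, and the derivative of $G$ in $x$ is $-(2Y)^{-1}P(A-2Y)P$. The Poincaré inequality and Lemma 2 give

$$
E|G-\mu|^2\le Cn\delta. \tag{27}
$$

The annihilation operators centered at $z$,

$$
\hat c_p(z)=(4Y_p)^{-1/2}\big[\partial_{x_p}+2Y_p(x_p-z_p)\big],
$$

act as $\hat c_p(z)\psi_y=Y_p^{1/2}(G_p-z_p)\psi_y$.

(ii) *Distribution of the centers.* We have $\nabla_y\mu_p=-2\operatorname{Cov}_y(x_p,\nabla_yW)$. Hence (14) gives, for a test function $F$,

$$
E[\mu_qF(\mu)]=E[x_qF(\mu)]=\sum_pE[\tau_{pq}\partial_pF(\mu)],\qquad\tau_{pq}=-\operatorname{Cov}_y\big(x_p,(E_yQMe_q)\cdot\nabla W\big).
$$

Thus $\tau$ is a Stein kernel for $\mu$. We compare it with $\Gamma=X-(4Y)^{-1}$, restricted to the resolved modes. By Theorem 1 and (9), $c\le\Gamma\le C$.

Let $\Theta=(QM+2\Gamma)P$, whose operator norm is bounded. Since $\operatorname{Cov}_y(x_p,e_q\cdot\nabla W)=\frac12\delta_{pq}$,

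$$
(\tau-\Gamma)_{pq}=-\operatorname{Cov}_y\big(x_p,(E_y\Theta e_q)\cdot\nabla W\big).
$$

The conditional covariance matrix of $x$ is at most $1/2m$. The Schwarz and Poincaré inequalities therefore give

$$
E|\tau-\Gamma|_{HS}^2\le(2m)^{-2}E|PA\,E_y\Theta|_{HS}^2 .
$$

To bound the right hand side, start from

$$
PA\Theta=P(AM-1)P-PAP(M-2X)P-P(A-2Y)(2Y)^{-1}P .
$$

In the middle term write $PAP=P(A-2Y)P+2YP$ and recall that $M-2X$ is bounded. Lemma 2 then gives $E|PA\Theta|_{HS}^2\le Cn\delta$. Furthermore,

$$
PA\,E_y\Theta=E_y[PA\Theta]+P(A-E_yA)E_y\Theta-E_y[P(A-E_yA)\Theta].
$$

The last bound of Lemma 2 controls the two new terms. We conclude that

$$
E|\tau-\Gamma|_{HS}^2\le Cn\delta. \tag{28}
$$

(iii) *Smoothing.* We use the Fisher information estimate of [15]. Let $\xi$ be an independent standard Gaussian vector, and put $\tau'=\Gamma^{-1/2}\tau\Gamma^{-1/2}$ and

$$
\mu_t=e^{-t}\Gamma^{-1/2}\mu+(1-e^{-2t})^{1/2}\xi .
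$$

Partial integration in $\xi$ shows that the logarithmic gradient of the density of $\mu_t$, relative to the standard Gaussian, is

$$
e^{-2t}(1-e^{-2t})^{-1/2}E[(\tau'-1)^T\xi\,|\,\mu_t].
$$

The relative Fisher information is therefore at most $e^{-4t}(1-e^{-2t})^{-1}E|\tau'-1|_{HS}^2$. By de Bruijn's formula, its integral from $t$ to infinity is the relative entropy at $t$.

Choose $e^{-2t}=1-\delta$. Let $\pi$ be the law of $z=\sqrt{1-\delta}\,\mu+\sqrt\delta\,\Gamma^{1/2}\xi$, and let $\gamma$ be the centered Gaussian law with covariance $\Gamma$. From (27) and (28),

$$
S(\pi\|\gamma)\le Cn\delta\ln\frac1\delta,\qquad E|G-z|^2\le Cn\delta. \tag{29}
$$

(iv) *Return to the density matrix.* Write $\rho=\int\pi(dz)\rho_z$, where $\rho_z$ is the average of $|\psi_y\rangle\langle\psi_y|$ conditioned on $z$. Let $\vartheta_z$ be the thermal state of the oscillators $\hat c_p(z)$ with mean occupation $\delta$:

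$$
-\ln\vartheta_z=n\ln(1+\delta)+\ln(1+\delta^{-1})\sum_p\hat c_p^\dagger(z)\hat c_p(z).
$$

The state $\vartheta=\int\gamma(dz)\vartheta_z$ is Gaussian. Relative entropy cannot increase when the classical label $z$ is discarded. Using this, $S(\rho_z)\ge0$ and step (i), we find

$$
\begin{aligned}
S(\rho\|\vartheta)&\le S(\pi\|\gamma)+\int\pi(dz)S(\rho_z\|\vartheta_z)\\
&\le S(\pi\|\gamma)+n\delta+\ln(1+\delta^{-1})\sum_pY_pE(G_p-z_p)^2 .
\end{aligned}
$$

By (29) this is at most $Cn\delta\ln(2/\delta)$.

The logarithm of a Gaussian state is quadratic, so it has the same average in $\rho$ and in $\rho_G$. As in [16], this gives $S(\rho\|\rho_G)=S(\rho_G)-S(\rho)$ and $S(\rho\|\vartheta)=S(\rho\|\rho_G)+S(\rho_G\|\vartheta)$. The theorem follows. ∎

The bound allows the thermodynamic limit to be taken before the cutoff is lowered. For a sphere of radius $k$, the entanglement entropy per resolved mode is then the average of $s(\nu_p)$, up to $O(k^d\ln k^{-1})$. By Theorem 1 it lies between two positive constants for small $k$. The Gaussian entropy of [4] is thus asymptotically the true entanglement entropy of the IR modes, at any coupling. When $n^2\ln N\ll N$, Pinsker's inequality also gives convergence in trace norm.

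The mixing can be very weak. Take $d=3$ and the bare values $m^2=u=0.1$ used in [1], read in lattice units. For large $L$, the Schwarz inequality and Watson's integral $\int d^3p\,(2\pi)^{-3}(\omega_p^2-m^2)^{-1}<0.253$ give $\chi_0^2<0.064$. Then (25) gives $\nu_p^2<0.254$, so every mode of $\rho_G$ has purity $1/2\nu_p>0.99$.

### D. Real time

Let $j_\pm(t)=Pj_\pm(t)$ be continuously differentiable real sources on $[0,t_f]$, with $|j_\pm(t)|\le j_0$. Let $\mathcal U[j]$ be the evolution operator of $H-j(t)\cdot\phi$. The CTP generating functional of the resolved modes is

$$
\mathcal Z=\langle\psi|\mathcal U[j_-]^\dagger\,\mathcal U[j_+]|\psi\rangle .
$$

Its Gaussian counterpart is built from the exact Wightman function $\mathcal W_{ab}(t)=E[\phi_ae^{-it\mathcal L}\phi_b]$:

$$
\ln\mathcal Z_G=\iint j_-(t)\cdot\mathcal W(t-s)j_+(s)-\iint_{s<t}\big[j_+(t)\cdot\mathcal W(t-s)j_+(s)+j_-(t)\cdot\mathcal W(s-t)j_-(s)\big].
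$$

**Theorem 4.** *One has $|\mathcal Z-\mathcal Z_G|\le C/\ln(2N_{unr})$, where $C$ may also depend on $t_f$ and $j_0$.*

*Proof.* Both functionals are bounded, so we may take $\delta$ small. On either branch the state is $\Psi_t\psi$, up to a common phase, where $i\dot\Psi=(\mathcal L-j\cdot\phi)\Psi$ and $\Psi_0=1$.

Put $\epsilon=24t_f/\ln(1/\delta)$ and $R=(1+\epsilon\mathcal L)^{-1}$. We approximate $\Psi$ by $\tilde\Psi=e^{F+\alpha}$, with

$$
F_t=i\int_0^tds\,e^{-i(t-s)\mathcal LR}R\,(j(s)\cdot\phi),\qquad\alpha_t=i\int_0^tds\,E[F_s\mathcal LF_s].
$$

Direct differentiation gives

$$
(i\partial_t-\mathcal L+j\cdot\phi)\tilde\Psi=\big[\Lambda+\tfrac12(\nabla F\cdot\nabla F-E\,\nabla F\cdot\nabla F)\big]\tilde\Psi,\qquad\Lambda=(1-R)(j\cdot\phi-\mathcal LF). \tag{30}
$$

The operator $R$ is an average of the operators $e^{-t\mathcal L}$, so it preserves size. Also $\mathcal LR=(1-R)/\epsilon$. Expanding the exponential shows that $F$ and $\Lambda$ have size $C\epsilon^{-1}e^{t_f/\epsilon}\le C\delta^{-1/12}$.

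By (6) and (7), $\|\mathcal L^2(j\cdot\phi)\|=\|j\cdot\nabla V\|\le C$. The spectral theorem then gives $\|F\|+\|\mathcal L^2F\|\le C$ and $\|\Lambda\|\le C\epsilon$.

We estimate the factors in (30) in $L^4$. Let $\Lambda'$ be the real or imaginary part of $\Lambda$. Equation (15) gives $E\Lambda'^4=3E[\sigma_{\Lambda'}\Lambda'^2]$, so by Lemma 3 and (6),

$$
(E\Lambda'^4)^{1/2}\le3\|\sigma_{\Lambda'}\|\le C(\epsilon^2+\delta^{1/3}).
$$

The second term in the bracket of (30) is $O(\delta^{1/3})$ in $L^4$, again by Lemma 3 and (6). By (16), $\tilde\Psi$ is bounded in $L^4$. Thus (30) has $L^2$ norm $O(\epsilon)$, and unitarity gives $\|\Psi-\tilde\Psi\|\le C\epsilon$.

Let $F_*=F_++F_-^*$ at time $t_f$. By (15), (16) and Lemma 3, the derivative of $e^{-\lambda^2EF_*^2/2}Ee^{\lambda F_*}$ is $O(\delta^{1/3})$ for $0\le\lambda\le1$. Therefore

$$
\mathcal Z=\exp\big(\alpha_++\alpha_-^*+\tfrac12EF_*^2\big)+O(\epsilon).
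$$

Replacing $R$ by $1$ changes $F$ by $O(\epsilon)$ in $L^2$ and keeps $\|\mathcal LF\|$ bounded. It therefore changes the exponent by $O(\epsilon)$. For $R=1$,

$$
\partial_t\big(\alpha+\tfrac12EF^2\big)=-\int_0^tds\,j(t)\cdot\mathcal W(t-s)j(s),
$$

and $E[F_-^*F_+]$ is the first term of $\ln\mathcal Z_G$. The exponent is then exactly $\ln\mathcal Z_G$. ∎

## V. Summary

The two conditions of the classical limit have been proved for the vacuum of a strictly closed $\phi^4$ theory, at any coupling and down to arbitrarily weak spatial resolution. Interference between macroscopically different block fields and macroscopic fluctuations are both exponentially small in $N_{unr}$, by (23) and (24).

The IR state, which the truncated flow of [1] does not reach, is a mixed Gaussian state fixed by the exact two-point functions. Its entropy is the momentum space entanglement entropy, up to the error in (26). The response to bounded sources over finite times is Gaussian too. The strong decoherence proposed in [1] also receives a precise scope. It holds for macroscopic field differences, whereas on the scale of the fluctuations the decoherence obeys the bound (25) at every value of the cutoff.

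Several questions remain open.

(i) The proofs use a lattice and a positive bare $m^2$. They do not cover a spherical bare cutoff, the critical region, the broken phase or the continuum limit.

(ii) The decoherence exponent is determined only for $\Delta\le\Delta_0$. Its form at large field differences is unknown.

(iii) The rates in Theorems 3 and 4 are not claimed to be optimal, and Theorem 4 does not reach times that grow with $N_{unr}$.

(iv) Bare theories coupled to an external environment were not considered. The phase transition reported in [1] as a function of that coupling is neither confirmed nor excluded.
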